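# Minimax Regret for Linear Bandits with a Shared Low-Rank Representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the cost of learning a shared representation in multi-task linear bandits with arbitrary action sets. There are $M$ tasks of $T$ rounds each, and their $d$-dimensional coefficients lie in an unknown $k$-dimensional subspace. For $M>d$, the known upper and lower bounds on regret differ by a factor as large as $\sqrt{d/k}$. Suppose that tasks arrive in sequence, each with an action set that may depend on the past and is then held fixed. We show that for $T\ge d^2$ the minimax regret is, up to logarithmic factors,
$$\big\{kM+k^{1/2}(Md)^{3/4}+k^{1/2}M^{1/2}d\big\}\sqrt T .$$
The middle term is new. The upper bound places no condition on singular values and also holds for tasks played concurrently. Our procedure estimates only the span of the representation and then refits each task by least squares on a fresh sample. We also show that if action sets may react to the learner within a task, then regret of order $M\sqrt{dkT}$ is unavoidable for every $k\ge2$. This matches the known upper bound for that setting.

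## 1. Introduction

We consider $M$ linear bandit problems, or tasks, tied together by a low-rank coefficient matrix:
$$y_{it}=a_{it}'\theta_i+\varepsilon_{it},\qquad i\le M,\quad t\le T,\qquad \operatorname{rank}(\theta_1,\dots,\theta_M)\le k .$$
In round $t$ of task $i$, a learner picks $a_{it}$ from an action set $\mathcal A_i\subset\mathbb R^d$ and observes $y_{it}$. Neither the coefficients nor their span is known. Performance is measured by the regret
$$\mathcal R=\mathsf E\sum_{i=1}^M\sum_{t=1}^T\Big(\max_{a\in\mathcal A_i}a'\theta_i-a_{it}'\theta_i\Big).$$

Ignoring the low rank gives regret $\widetilde O(Md\sqrt T)$, and knowing the span gives $\widetilde O(Mk\sqrt T)$. For general action sets, Hu et al. (2021) placed the minimax regret between
$$\big(kM+d\sqrt{kM}\big)\sqrt T\qquad\text{and}\qquad\big(M\sqrt{dk}+d\sqrt{kM}\big)\sqrt T ,\tag{1.1}$$
up to logarithms. The two sides agree when $M\le d$. With many tasks they disagree on a basic point: whether regret per task can be made free of $d$. The left side is attained for ellipsoidal action sets when the tasks are diverse, meaning that all $k$ singular values of the coefficient matrix are large (Yang et al., 2022). To our knowledge, the general case has remained open.

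We show that the answer depends on when action sets may change. Suppose first that each task keeps its action set for all $T$ rounds. We give a procedure with regret $\widetilde O(\Phi\sqrt T+Md)$, where
$$\Phi=kM+k^{1/2}(Md)^{3/4}+k^{1/2}M^{1/2}d .\tag{1.2}$$
The action sets are arbitrary, no diversity is needed, and the tasks may be played sequentially or concurrently. We prove a matching lower bound for sequential tasks whose action sets may depend on earlier play. In that model neither side of (1.1) is correct. For example, with $k=1$ and $M=d^2$, the two sides are $d^2\sqrt T$ and $d^{5/2}\sqrt T$, while the minimax regret is $d^{9/4}\sqrt T$.

Suppose next that action sets may respond to the past in every round. For $k\ge2$, we show that the right side of (1.1) cannot be improved, however many tasks there are.

The upper bound builds on the rotation argument of Chernozhukov, Hansen, Liao and Zhu (2021). They observed that when a parameter is a product of two factors, a pilot estimate of one factor needs only the right span. Least squares on an independent sample absorbs the rest of its error into a rotation. They use this for inference under spiked singular values and incoherence. We use it with neither condition. The error of a low-rank fit that grows linearly in $M$ comes from each task's own coordinates within the span. Refitting keeps this error from being multiplied by $d$.

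Our results concern regret and not computation: the procedure enumerates a grid of subspaces. Section 4.3 lists the cases that remain open.

**The literature**

Yang et al. (2021) studied concurrent tasks and proved the lower bound in (1.1). Their upper bounds, and those of Cella et al. (2023), Qin et al. (2022) and Yang et al. (2022), use well-conditioned random action sets or ellipsoids with diverse tasks. The closest work on sequential tasks is Duong, Wang and Zhang (2024), who drop diversity. For ellipsoids they obtain
$$\widetilde O\big(Mk\sqrt T+k^{1/3}d(MT)^{2/3}+Md^2+kdT\big).$$
Up to logarithms, our bound is never larger. It grows as $\sqrt T$ and holds for every action set. A neighboring literature treats finite reward matrices with no action features; see Lee et al. (2023), Jedra et al. (2024) and Lu and Zhang (2026).

Several of our tools are borrowed. Multiplying two independent estimates to remove bias appears in Kong et al. (2020) and Niu et al. (2024). The latter find a statistical counterpart of our middle term under random designs. Our designs are a penalized form of volumetric spanners (Hazan and Karnin, 2016; Bhaskara et al., 2023), used within phased elimination (Lattimore et al., 2020). The analysis of exponential weights follows Zhang (2006). The first lower bound keeps a posterior strongly log-concave by controlling a matrix-valued process, in the spirit of Eldan (2013).

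We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $G^+$ for the pseudoinverse and $\preceq$ for the semidefinite order. Projections are orthogonal. The letters $c,C$ denote positive absolute constants, and $\widetilde O$ hides powers of $\log(dMT)$. Proofs are in the appendices.

## 2. Allocation Procedure

### 2.1 Low-rank coefficients and order of play

We write $\theta_i=Bw_i$, where $B$ is $d\times k$ with orthonormal columns and $w_i\in\mathbb R^k$. We consider two protocols.

**(S) Sequential.** Tasks are played one after another. The set $\mathcal A_i$ is announced when task $i$ begins and is fixed for its $T$ rounds. It may depend on everything observed earlier.

**(C) Concurrent.** All sets are announced at the outset. In each round the learner chooses an action for every task and then sees the $M$ rewards.

One design lemma is used twice in the procedure.

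**Lemma 2.1.** *Let $\mathcal C$ be a nonempty compact subset of the unit ball of $\mathbb R^n$, and let $P$ be a projection of rank at most $r$, where $r\ge1$. There are $c_1,\dots,c_{4r}\in\mathcal C$ with the following property. Put $G=\sum_lc_lc_l'+4(I-P)$ and, for $c\in\mathcal C$, put $\lambda_l=c_l'G^+c$. Then*
$$c=\sum_l\lambda_lc_l+e,\qquad \|\lambda\|\le1,\quad Pe=0,\quad\|e\|\le2 .$$

### 2.2 The Proposed Procedure

Set
$$\Lambda=\log(3d^2T),\qquad \eta=\min\Big\{\frac18,\sqrt{\frac{d\Lambda}M}\Big\},\qquad V=k^2+kd^{3/2}\sqrt{\frac\Lambda M}+\frac{kd^2\Lambda}M .$$
Let $N_0=\max\{d,\lceil\sqrt{TV}\rceil\}$. Let $\mathcal B$ be the set of $d\times k$ matrices whose entries are multiples of $1/(d^2T)$ in $[-1,1]$, so that $\log|\mathcal B|\le dk\Lambda$.

**Algorithm 2.1.** Each task starts with the active set $\mathcal A_{i,0}=\mathcal A_i$ and runs through levels $\ell=0,1,\dots$ until its $T$ rounds are spent. At level $\ell$, put $\delta_\ell=2^{-\ell}$, $N_\ell=2^\ell N_0$ and $\tau=\lceil N_\ell/d\rceil$.

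**Step 1** *Two pilot samples.* Apply Lemma 2.1 to $\mathcal A_{i,\ell}$ with $P=I$ and $r=d$. Let the resulting actions be the rows of the $4d\times d$ matrix $X_i$. For $a\in\mathcal A_{i,\ell}$, let $c_i(a)$ be the minimum-norm solution of $X_i'c=a$, so that $\|c_i(a)\|\le1$. Play each row $\tau$ times and collect the average rewards in $Y_i^{(1)}$. Repeat to obtain $Y_i^{(2)}$.

**Step 2** *Estimate the span.* For $A\in\mathcal B$, let $P_i(A)$ project onto the column space of $X_iA$, and define the score
$$s_i(A)=\tau\,Y_i^{(1)\prime}P_i(A)Y_i^{(2)} .$$
Draw $\widehat B_i\in\mathcal B$ with probability proportional to $\exp\{\eta\sum_hs_h(A)\}$. The sum is over the level-$\ell$ scores of all tasks that have finished Step 1 of that level, including task $i$. Put $\widehat P_i=P_i(\widehat B_i)$.

**Step 3** *Refit.* Apply Lemma 2.1 to $\{c_i(a):a\in\mathcal A_{i,\ell}\}$ with $P=\widehat P_i$ and $r=k$, obtaining points $c_l=c_i(a_l)$. Play each $a_l$ another $\lceil N_\ell/k\rceil$ times, with average reward $Y^{(3)}_{il}$. Compute
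$$\widehat\beta_i\in\arg\min_\beta\sum_{l=1}^{4k}\big(Y^{(3)}_{il}-c_l'\beta\big)^2+4\|(I-\widehat P_i)\beta\|^2,\qquad \widehat g_i(a)=c_i(a)'\widehat\beta_i .$$

**Step 4** *Eliminate.* Let $\mathcal A_{i,\ell+1}$ consist of the $a\in\mathcal A_{i,\ell}$ with $\widehat g_i(a)\ge\max_{\mathcal A_{i,\ell}}\widehat g_i-2\delta_\ell$.

A level lasts the same number of rounds in every task, between $12N_\ell$ and $24N_\ell$.

**Remark 2.1.** Duong et al. (2024) also run exponential weights over a net of subspaces, updating them on randomly chosen exploration tasks. Here every task contributes at every level, and it scores a subspace in the coordinates of its own active set. A task also uses its own score before drawing $\widehat B_i$. It can therefore react at once to a direction that no earlier task displayed.

## 3. Discussion

### 3.1 Regression on an estimated span

Let $\mu_i=X_i\theta_i$, so that $a'\theta_i=c_i(a)'\mu_i$. Let $\xi_i$ be the noise in $Y_i^{(3)}$. The normal equations give $\widehat g_i(a)=\sum_l\lambda_lY^{(3)}_{il}$, with $\lambda$ and $e$ as in Lemma 2.1. Since $\widehat P_ie=0$,
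$$\widehat g_i(a)-a'\theta_i=\lambda'\xi_i-e'(I-\widehat P_i)\mu_i .$$
Consequently,
$$\sup_{a\in\mathcal A_{i,\ell}}|\widehat g_i(a)-a'\theta_i|\le\|\xi_i\|+2\|(I-\widehat P_i)\mu_i\| .\tag{3.1}$$

This is the form the rotation argument takes here. Replacing $\widehat B_i$ by $\widehat B_iH$ for an invertible $H$ changes nothing. The pilot matters only through the part of $\mu_i$ outside its span. The first term in (3.1) is the error of a $k$-dimensional regression.

### 3.2 Span estimation

Measure squared error in units of the noise variance $1/\tau\approx d/N_\ell$. A rank-$k$ fit to all tasks has total error of order $kM+kd$, its number of parameters. Using such a fit directly leads to the right side of (1.1).

By (3.1), we need only the total distance from the $\mu_i$ to the estimated span. We show that this is of order $k\sqrt{Md}+kd$, up to logarithms. The term $k\sqrt{Md}$ produces the middle term of (1.2).

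### 3.3 Sample Splitting

Two independent pilot samples make $s_i(A)$ an unbiased estimate of $\tau\|P_i(A)\mu_i\|^2$, whatever the noise variances. A single sample would add a bias as large as $k$ per task. The third sample is drawn after the span is chosen, from a design adapted to it.

## 4. Regret Results

### 4.1 Upper Bound

**Assumption 4.1** (Coefficients). *The vectors $\theta_i$ satisfy $\|\theta_i\|\le1$ and lie in a subspace of dimension $k\le\min\{d,M\}$. The numbers $k$, $M$ and $T$ are known.*

**Assumption 4.2** (Action sets). *Each action set is a nonempty compact subset of the unit ball of $\mathbb R^d$.*

**Assumption 4.3** (Noise). *List the rewards in time order, breaking ties by task. Given the earlier rewards and all choices made so far, each noise term satisfies $\mathsf E\exp(s\varepsilon_{it})\le\exp(s^2/2)$ for all $s\in\mathbb R$.*

The main step is a bound on the worst prediction error in each task.

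**Proposition 4.1.** *Suppose Assumptions 4.1–4.3 hold, under (S) or (C). For every level $\ell$ completed within $T$ rounds,*
$$\sum_{i=1}^M\mathsf E\sup_{a\in\mathcal A_{i,\ell}}|\widehat g_i(a)-a'\theta_i|^2\le\frac{136\,MV}{N_\ell}.$$

**Theorem 4.2.** *Suppose Assumptions 4.1–4.3 hold, under (S) or (C). Then Algorithm 2.1 satisfies*
$$\mathcal R\le C\big(\Lambda^{3/2}\,\Phi\sqrt T+\Lambda Md\big).$$

The second term is absorbed by the first when $T\ge d^2/k^2$.

### 4.2 Minimax Optimality

**Theorem 4.3.** *Let $1\le k\le\min\{d,M\}$ and $T\ge d^2$. For every learner under (S), there is an instance satisfying Assumptions 4.1–4.3 on which*
$$\mathcal R\ge\frac{c\,\Phi\sqrt T}{\log(2dMT)} .$$
*The noise is standard normal. Each action set is the unit ball of a subspace that depends only on the learner's actions in earlier tasks.*

Theorems 4.2 and 4.3 determine the minimax regret under (S), up to logarithms, jointly in $M$, $T$, $d$ and $k$. The middle term of $\Phi$ is the largest when $d\le M\le d^3/k^2$.

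A heuristic explains the exponent. Take $k=1$ and $\theta_i=\pm\Delta b$ with random signs. An action unrelated to $b$ has signal about $\Delta/\sqrt d$, so one task has signal-to-noise ratio $\sigma=\Delta^2T/d$. Because its sign is unknown, the task carries information of order only $\sigma^2$ about $b$. Learning $d$ coordinates then needs $M\sigma^2\gtrsim d$. At this threshold the regret $MT\Delta$ equals $(Md)^{3/4}\sqrt T$. A learner might do better by concentrating on a few directions and using them to infer the signs. The action sets in the proof prevent this.

### 4.3 The role of fixed action sets

We now allow a new action set for each task in each round, chosen as a function of earlier actions and rewards. Regret is measured against the best action in the current set.

**Theorem 4.4.** *Let $2\le k\le d$ and $T\ge2dk$. In either order of play, for every $M$ and every learner, there is an instance with such action sets on which*
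$$\mathcal R\ge M\sqrt{dkT}/70 .$$

The optimistic algorithm of Hu et al. (2021) allows changing action sets and attains the right side of (1.1). The lower bound of order $d\sqrt{kMT}$ also applies in this setting (Appendix B, Step 1). Hence, for concurrent tasks with reacting action sets, $2\le k\le\min\{d,M\}$ and $T\ge2d^2$, the minimax regret is $(M\sqrt{dk}+d\sqrt{kM})\sqrt T$ up to logarithms.

We do not settle the case $k=1$ with reacting action sets. Also, when all action sets are chosen before play begins, as in (C), we know Theorem 4.2 to be optimal only for $M\le d$ and for $M\ge d^3/k^2$.

## 5. Application to Adaptive Treatment Assignment

Suppose a program is introduced at $M$ sites in turn, with $T$ subjects at each. A treatment is described by $d$ attributes, and its effect at site $i$ is $a'\theta_i$. Differences between sites are driven by $k$ latent factors. Each site has its own menu of treatments, which may reflect experience at earlier sites.

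The welfare loss per subject is $\mathcal R/(MT)$. A planner who knew the factor loadings would face a worst-case loss of order $k/\sqrt T$, up to logarithms. Rearranging Theorems 4.2 and 4.3 gives the number of sites needed to match this benchmark.

**Corollary 5.1.** *Let $T\ge d^2$. If $M\ge d^3/k^2$, Algorithm 2.1 has loss at most $C\Lambda^{3/2}k/\sqrt T$. Conversely, if some rule has loss at most $Kk/\sqrt T$ on every instance, then*
$$M\ge\frac{c\,d^3}{k^2K^4\log^4(2dMT)} .$$

The left side of (1.1) would suggest that $d^2/k$ sites are enough. If menus can be revised after each subject and $2\le k\ll d$, Theorem 4.4 shows that no number of sites is enough.

## Appendix A. Proof of the upper bound

### A.1 Proof of Lemma 2.1

Work on the space $F=\operatorname{span}(P\mathcal C)\oplus\operatorname{range}(I-P)$, which contains $\mathcal C$. The case $F=\{0\}$ is trivial. The matrix $G$ is positive definite on $F$ whenever the $Pc_l$ span $\operatorname{span}(P\mathcal C)$. Choose $c_1,\dots,c_{4r}$ to maximize its determinant on $F$. The maximum exists and is positive.

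Fix $c\in\mathcal C$. Put $t=c'G^{-1}c$ and $G_1=G+cc'$, so that $\det G_1=(1+t)\det G$. Let $U$ have rows $c_1',\dots,c_{4r}',c'$, and let $H=UG_1^{-1}U'$. Then $0\preceq H\preceq I$.

If $PU'x=0$, then $G_1\succeq4(I-P)$ gives
$$x'Hx=\max_{v\in F}\{2x'Uv-v'G_1v\}\le\|U'x\|^2/4 .$$
Such $x$ form a subspace of codimension at most $r$. Therefore
$$\operatorname{tr}H\le r+\|U\|_F^2/4<(4r+1)/2 .$$

Some diagonal entry of $H$ is thus below $1/2$. Deleting the corresponding vector from $G_1$ leaves a determinant above $(1+t)\det G/2$. By maximality, $t<1$.

Finally, $c=GG^{-1}c=\sum_l\lambda_lc_l+e$ with $e=4(I-P)G^{-1}c$, and $\|\lambda\|^2+\|e\|^2/4=t$. ∎

### A.2 An exponential inequality

**Lemma A.1.** *Let $\xi_1,\xi_2$ be random vectors such that, for all $v$,*
$$\mathsf Ee^{v'\xi_1}\le e^{\|v\|^2/2},\qquad \mathsf E[e^{v'\xi_2}\mid\xi_1]\le e^{\|v\|^2/2}.$$
*Fix a vector $\mu$ and projections $P,P^\circ$ of rank at most $K$. Put $r=(I-P)\mu$, $r^\circ=(I-P^\circ)\mu$ and $D=(\mu+\xi_1)'(P-P^\circ)(\mu+\xi_2)$. For $0<\eta\le1/8$,*
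$$\mathsf E\exp\big(\eta D+\tfrac\eta2\|r\|^2\big)\le\exp\big(\tfrac{3\eta}2\|r^\circ\|^2+4\eta^2K\big).$$

*Proof.* Let $Q=P-P^\circ$ and $h=Q\mu=r^\circ-r$. Then $\|Q\|\le1$, $\operatorname{tr}Q^2\le2K$, and
$$D=\|r^\circ\|^2-\|r\|^2+h'\xi_1+(h+Q\xi_1)'\xi_2 .$$
Integrating over $\xi_2$ and then applying Cauchy–Schwarz gives
$$\mathsf Ee^{\eta h'\xi_1+\eta(h+Q\xi_1)'\xi_2}\le e^{\eta^2\|h\|^2}\,\mathsf Ee^{\eta h'\xi_1+\eta^2\|Q\xi_1\|^2}\le e^{2\eta^2\|h\|^2}\big(\mathsf Ee^{2\eta^2\|Q\xi_1\|^2}\big)^{1/2}.$$
With $g$ an independent standard normal vector,
$$\mathsf Ee^{2\eta^2\|Q\xi_1\|^2}=\mathsf Ee^{2\eta g'Q\xi_1}\le\mathsf Ee^{2\eta^2\|Qg\|^2}=\det(I-4\eta^2Q^2)^{-1/2}\le e^{8\eta^2K}.$$
The claim follows from $2\eta^2\|h\|^2\le\frac\eta2(\|r\|^2+\|r^\circ\|^2)$. ∎

### A.3 Proof of Proposition 4.1

Fix a completed level and write $N=N_\ell$, so that $N\le T$. Round the entries of $B$ toward zero to obtain $B^\circ\in\mathcal B$. Since $\|w_i\|\le1$ and $X_i$ has $4d$ rows of norm at most one,
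$$\|(I-P_i(B^\circ))\mu_i\|^2\le\|X_i(B-B^\circ)w_i\|^2\le4d\cdot\frac{dk}{d^4T^2}\le\frac4N .\tag{A.1}$$

Group the tasks into batches $b=1,2,\dots$. Under (S) each task is a batch, and under (C) all tasks form one batch. For $A\in\mathcal B$, define
$$D_b(A)=\sum_{i\in b}\{s_i(A)-s_i(B^\circ)\},\qquad q_b(A)=\tau\sum_{i\in b}\|(I-P_i(A))\mu_i\|^2 .$$
Let $W_b=\sum_A\exp\{\eta\sum_{b'\le b}D_{b'}(A)\}$, and let $\pi_b$ be the distribution proportional to the summands. The tasks in batch $b$ draw $\widehat B_i$ from $\pi_b$. We have $W_0=|\mathcal B|$, and the term $A=B^\circ$ gives $W_b\ge1$.

By Jensen's inequality and the definition of $\pi_b$,
$$\frac\eta2\sum_A\pi_b(A)q_b(A)\le\log\sum_A\pi_{b-1}(A)e^{\eta D_b(A)+\eta q_b(A)/2}-\log\frac{W_b}{W_{b-1}} .\tag{A.2}$$

Condition on the past at the moment batch $b$ begins Step 1 of this level. Then $\pi_{b-1}$, $X_i$ and $\mu_i$ are fixed. By Assumption 4.3, the stacked vectors $\sqrt\tau(Y_i^{(1)}-\mu_i)$ and $\sqrt\tau(Y_i^{(2)}-\mu_i)$ satisfy the conditions of Lemma A.1. Apply the lemma to each $A$, with block-diagonal projections and $K=k|b|$. By Jensen's inequality, the first logarithm in (A.2) has conditional expectation at most $\frac{3\eta}2q_b(B^\circ)+4\eta^2k|b|$.

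Sum over batches. The last terms of (A.2) telescope to at most $\log|\mathcal B|\le dk\Lambda$. Using (A.1), $\tau\ge N/d$ and the choice of $\eta$,
$$\begin{aligned}\sum_i\mathsf E\|(I-\widehat P_i)\mu_i\|^2&\le\frac dN\Big(\frac{2dk\Lambda}\eta+8\eta kM\Big)+\frac{12M}N\\&\le\frac dN\Big(16dk\Lambda+10k\sqrt{dM\Lambda}\Big)+\frac{12M}N\le\frac{16MV}N .\end{aligned}$$

The vector $\xi_i$ in (3.1) has $4k$ coordinates, each with second moment at most $k/N$. Squaring (3.1) and summing gives the bound $8Mk^2/N+128MV/N\le136MV/N$. ∎

### A.4 Proof of Theorem 4.2

Say that task $i$ fails at a completed level $\ell$ if the left side of (3.1) exceeds $\delta_\ell$. Suppose it has not failed before level $\ell$. By induction, $\mathcal A_{i,\ell}$ contains an optimal action, and every action in it has regret at most $8\delta_\ell$.

If the first failure occurs at level $\ell$, every later action still lies in $\mathcal A_{i,\ell}$. The regret of task $i$ is therefore at most
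$$\sum_\ell8\delta_\ell\big(24N_\ell+T\cdot1\{i\text{ fails at level }\ell\}\big).$$

By Proposition 4.1 and Markov's inequality, the expected number of tasks failing at level $\ell$ is at most $136MV/(N_\ell\delta_\ell^2)$. Also $N_\ell\delta_\ell=N_0$, and at most $2+\log_2T$ levels are started. Hence
$$\mathcal R\le C\Lambda M(N_0+TV/N_0)\le C\Lambda M(\sqrt{TV}+d).$$
The theorem follows from $M\sqrt V\le\Lambda^{1/2}\Phi$. ∎

## Appendix B. Proof of Theorem 4.3

We use four published facts.

**(F1)** Suppose a density on a convex set is proportional to $\exp\{-\alpha\|x\|^2/2-\varphi(x)\}$ with $\varphi$ convex. Then its covariance is at most $\alpha^{-1}I$ (Brascamp and Lieb, 1976). Applying this to exponential tilts gives $\mathsf P(|v'(x-\mathsf Ex)|>u)\le2e^{-\alpha u^2/2}$ for $\|v\|\le1$.

**(F2)** For a fixed symmetric $H$ and a random symmetric $X$, $\mathsf E\operatorname{tr}e^{H+X}\le\operatorname{tr}e^{H+\log\mathsf Ee^X}$ (Tropp, 2012, Corollary 3.3).

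**(F3)** A $d\times k$ matrix with $k\le d$ and independent $N(0,1/d)$ entries has norm above $3$ with probability at most $e^{-d/2}$ (Davidson and Szarek, 2001, Theorem II.13).

**(F4)** Consider a single linear bandit on the unit ball of $\mathbb R^D$, with standard normal noise and $n\ge D^2$ rounds. There is a prior on the unit ball under which every learner has expected regret at least $cD\sqrt n$ (Lattimore and Szepesvári, 2020, Theorem 24.2, whose proof averages over a hypercube).

Randomization by the learner is represented by a seed drawn at the outset.

**Step 1: the two known terms.** Draw the $\theta_i$ independently from the prior in (F4) on a fixed $k$-dimensional subspace. This gives regret at least $ckM\sqrt T$.

Alternatively, form $k$ groups of $\lfloor M/k\rfloor$ tasks. Give each group one coefficient, drawn independently from the prior in (F4) with $D=d$ and $n=\lfloor M/k\rfloor T$. Set any remaining coefficients to zero. This gives regret at least $cd\sqrt{kMT}$. Both arguments use fixed action sets and work in either order of play.

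If $M<d$ or $d<625k$, the middle term of $\Phi$ is at most $25$ times one of the other two. We may therefore assume $M\ge d\ge625k$.

**Step 2: the instance.** Put
$$\omega=\frac Md,\qquad L=100\log(dMT),\qquad\sigma=\frac1{500L^2\sqrt\omega},\qquad\Delta^2=\frac{\sigma d}T .$$
Draw $b_1,\dots,b_k$ independently from $N(0,I/d)$. Draw independent uniform signs $w_{ij}\in\{\pm\Delta\}$, and set $\theta_i=\sum_jw_{ij}b_j$.

Let $A_{it}=\sum_{s\le t}a_{is}a_{is}'$ and $H_i=\sum_{h\le i}A_{hT}$. Let $F_i$ be spanned by $\lceil d/16\rceil$ leading eigenvectors of $H_{i-1}$. The action set $\mathcal A_i$ is the unit ball of $F_i^\perp$.

On $F_i^\perp$, the eigenvalues of $H_{i-1}$ are at most $16\operatorname{tr}(H_{i-1})/d\le16\omega T$. The increment $A_{iT}$ is supported on this invariant subspace and has norm at most $T$. By induction,
$$H_i\preceq17\omega T\,I\quad\text{for all }i.\tag{B.1}$$

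**Step 3: the posterior of one column.** Fix $j$, and write $b=b_j$ and $w_i=w_{ij}$. Let $\mathcal F_{it}$ be generated by the seed, the history through round $t$ of task $i$, and all the other columns with their signs. Subtracting the contribution of those columns from $y_{it}$ leaves
$$x_{it}=w_ia_{it}'b+\varepsilon_{it}.$$
Define
$$z_{it}=\sum_{s\le t}a_{is}x_{is},\qquad S_{it}=\sum_{h<i}(z_{hT}z_{hT}'-A_{hT})+z_{it}z_{it}'-A_{it}.$$

Averaging over its sign, a task with statistics $(z,A)$ contributes the likelihood factor
$$\cosh(\Delta z'b)\exp(-\Delta^2b'Ab/2).$$
Since $(\log\cosh)''\le1$, the posterior of $b$ given $\mathcal F_{it}$ has a log-density with Hessian at most $-dI+\Delta^2S_{it}$. The posterior is also symmetric about zero.

Call time $(i,t)$ *regular* if $\Delta^2S_{it}\preceq(d/2)I$. At a regular time, (F1) gives, for $\mathcal F_{it}$-measurable $v$ with $\|v\|\le1$,
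$$\mathsf E[(v'b)^2\mid\mathcal F_{it}]\le2/d,\qquad\mathsf P\big(|v'b|>\sqrt{L/d}\mid\mathcal F_{it}\big)\le2e^{-L/4}.\tag{B.2}$$
Moreover, $\mathsf E[w_i\mid b,\mathcal F_{it}]=\Delta\tanh(\Delta z_{it}'b)$. Put $\kappa=2\Delta^2/d=2\sigma/T$. By $|\tanh u|\le|u|$ and Cauchy–Schwarz, at a regular time with $t<T$,
$$|\mathsf E[x_{i,t+1}\mid\mathcal F_{it}]|\le\kappa\|z_{it}\|,\qquad\mathsf E[x_{i,t+1}^2\mid\mathcal F_{it}]\le1+\kappa .\tag{B.3}$$

**Step 4: the drift within a task.** Let $\nu_i$ be the first $t\in\{0,\dots,T\}$ at which $(i,t)$ is not regular or $\|z_{it}\|^2>TL$. Put $\nu_i=T$ if there is no such time. Fix $v$ and define
$$f_t=\mathsf E[(v'z_{i,t\wedge\nu_i})^2\mid\mathcal F_{i0}],\qquad g=\mathsf E[v'A_{i\nu_i}v\mid\mathcal F_{i0}].$$

On $\{t<\nu_i\}$, write $a=a_{i,t+1}$ and $z=z_{it}$. By (B.3), the conditional mean increment of $(v'z)^2$ is at most
$$2\kappa\|z\||v'a||v'z|+(1+\kappa)(v'a)^2\le(1+\kappa+\kappa TL)(v'a)^2+\kappa(v'z)^2 .$$
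Summing over rounds gives $\max_tf_t\le(1+4\sigma L)g+2\sigma\max_tf_t$. Since $\sigma L\le1/8$, it follows that $f_T\le(1+\gamma)g$, where $\gamma=8\sigma L\le1$. Thus
$$Z_i:=z_{i\nu_i}z_{i\nu_i}'-(1+\gamma)A_{i\nu_i}\quad\text{satisfies}\quad\mathsf E[Z_i\mid\mathcal F_{i0}]\preceq0,\quad Z_i\succeq-2TI .$$

**Step 5: all times are regular with high probability.** Let $\lambda=1/(4TL\sqrt\omega)$. Since $e^{u-u^2}\le1+u$ for $u\ge-1/2$,
$$\mathsf E[e^{\lambda Z_i-\lambda^2Z_i^2}\mid\mathcal F_{i0}]\preceq I .$$
By (F2), $\operatorname{tr}\exp\sum_{h\le i}(\lambda Z_h-\lambda^2Z_h^2)$ is a nonnegative supermartingale that starts at $d$. The maximal inequality shows that, outside an event of probability $de^{-L}$,
$$\sum_{h\le i}Z_h\preceq\frac L\lambda I+\lambda\sum_{h\le i}Z_h^2\quad\text{for all }i.\tag{B.4}$$

Next put $\zeta_{it}=\sum_{s\le t}a_{is}\varepsilon_{is}$. For $\|a\|\le1$, $0<u<1$ and standard normal $\varepsilon$, Gaussian integration gives
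$$\mathsf Ee^{u\|\zeta+a\varepsilon\|^2/2}\le(1-u)^{-1/2}\exp\Big\{\frac{u\|\zeta\|^2}{2(1-u)}\Big\}.$$
Taking $u=1/(T+t)$ shows that $\sqrt{T/(T+t)}\exp\{\|\zeta_{it}\|^2/(2T+2t)\}$ is a supermartingale in $t$. Outside an event of probability $\sqrt2Me^{-L/16}$, we therefore have
$$\|\zeta_{it}\|\le\sqrt{TL}/2\quad\text{for all }i,t.\tag{B.5}$$
By (B.2), outside an event of probability $2MTe^{-L/4}$,
$$|a_{i,t+1}'b|\le\sqrt{L/d}\quad\text{at every regular time }(i,t)\text{ with }t<T.\tag{B.6}$$
These three probabilities sum to at most $1/(3d^2)$.

Assume (B.4)–(B.6). We show by induction on time that every $(i,t)$ is regular and $\|z_{it}\|^2\le TL$. If this holds at all earlier times, then
$$\|z_{it}\|\le\sqrt{TL}/2+T\Delta\sqrt{L/d}=(1/2+\sqrt\sigma)\sqrt{TL}\le\sqrt{TL}.$$
For $h<i$ we have $\nu_h=T$, and
$$Z_h^2\preceq2TL\,z_{hT}z_{hT}'+8TA_{hT}\preceq2TL\,Z_h+12TL\,A_{hT}.$$
Substitute this into (B.4) and use $2\lambda TL\le1/2$. This gives
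$$\sum_{h<i}Z_h\preceq\frac{2L}\lambda I+24\lambda TL\,H_{i-1}.$$
Since $S_{it}\preceq\sum_{h<i}Z_h+\gamma H_{i-1}+TL\,I$, (B.1) yields
$$\Delta^2S_{it}\preceq\sigma d\big(8L^2\sqrt\omega+102\sqrt\omega+136\sigma L\omega+L\big)I\preceq\frac d2I .$$
This completes the induction.

**Step 6: the regret.** We have $\mathsf E\|b_j\|^4\le3$. Use (B.2) at regular times and Cauchy–Schwarz otherwise. For every $j$ and every $v$ with $\|v\|\le1$ that is a function of the seed and the history at a fixed time,
$$\mathsf E(v'b_j)^2\le\frac2d+\sqrt{\frac3{3d^2}}=\frac3d .$$
The expected reward in any round is therefore at most $k\Delta\sqrt{3/d}\le0.07\Delta\sqrt k$.

The best reward in task $i$ is at least $\|\theta_i\|-\|\Pi_i\theta_i\|$, where $\Pi_i$ projects onto $F_i$. Since $\theta_i\sim N(0,k\Delta^2I/d)$, we have $\mathsf E\|\theta_i\|\ge\sqrt{2/\pi}\,\Delta\sqrt k$. The signs of task $i$ are independent of $F_i$ and the columns, and $\dim F_i\le d/8$. Hence
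$$\mathsf E\|\Pi_i\theta_i\|^2=\Delta^2\sum_j\mathsf E\|\Pi_ib_j\|^2\le\tfrac38k\Delta^2 .$$
The expected regret per round is thus at least $0.1\Delta\sqrt k$.

It remains to enforce $\|\theta_i\|\le1$. On the event $\|(b_1,\dots,b_k)\|\le3$, we have $\|\theta_i\|\le3\sqrt{\sigma dk/T}\le1$. Regret per round is at most $2\|\theta_i\|$. By (F3) and Cauchy–Schwarz, the complement of this event contributes at most $2e^{-d/4}\Delta\sqrt k\le0.01\Delta\sqrt k$ per round. Some admissible choice of coefficients therefore has regret at least
$$0.09\,MT\Delta\sqrt k\ge c\,k^{1/2}(Md)^{3/4}\sqrt T/L .$$
Together with Step 1, this proves the theorem. ∎

## Appendix C. Proof of Theorem 4.4

Form $J=\lfloor d/k\rfloor$ disjoint blocks of $k$ coordinates, and draw a block $j^*$ uniformly. Put $\Delta^2=kJ/(10T)$. Draw $w_1,\dots,w_M$ independently from $N(0,\Delta^2I_k)$ conditioned on $\|w\|^2\le20k\Delta^2$. Note that $20k\Delta^2\le2dk/T\le1$.

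Let $\theta_i$ equal $w_i$ on block $j^*$ and zero elsewhere. Rewards take the values $\pm1$ with mean $a'\theta_i$, so Assumption 4.3 holds. Since the untruncated fourth moment of $\|w\|$ is at most $2k^2\Delta^4$,
$$\mathsf E\|w_i\|^2\ge k\Delta^2-\frac{2k^2\Delta^4}{20k\Delta^2}=0.9k\Delta^2 .$$

For task $i$ and block $j$, multiply the prior density of $w$ by $\prod_s(1+y_{is}a_{is}'w)$, taken over the past rounds in which task $i$ acted in block $j$. Let $m_{ij}$ and $\Sigma_{ij}$ be the mean and covariance of the normalized density. They are computable from the history, and $\Sigma_{ij}\preceq\Delta^2I$ by (F1). The current action set for task $i$ is
$$\bigcup_{j\le J}\{a:\ a\text{ is supported on block }j,\ \|a\|\le1,\ a'm_{ij}=0\}.$$

Given the history and $j^*=j$, the $w_i$ are independent with exactly these distributions. Every available action thus has conditional mean reward zero. The rewards are independent fair signs whatever the value of $j^*$. It follows that the learner's expected reward is zero and that the history is independent of $j^*$.

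When task $i$ plays $a$ in block $j$ and observes $y$, Bayes' rule and $a'm_{ij}=0$ give the update
$$m_{ij}\leftarrow m_{ij}+y\,\Sigma_{ij}a .$$
Each round therefore increases $\mathsf E\sum_j\|m_{ij}\|^2$ by at most $\Delta^4$. By the independence of $j^*$, at every time
$$\mathsf E\|m_{ij^*}\|^2\le T\Delta^4/J=0.1k\Delta^2 .$$

The best available reward is $\|\Pi w_i\|$, where $\Pi$ projects onto the orthogonal complement of $m_{ij^*}$. For $k\ge2$,
$$\mathsf E\|\Pi w_i\|^2\ge\mathsf E\operatorname{tr}\Sigma_{ij^*}-\Delta^2=\mathsf E\|w_i\|^2-\mathsf E\|m_{ij^*}\|^2-\Delta^2\ge0.3k\Delta^2 .$$
Since $\|\Pi w_i\|\le\sqrt{20k}\,\Delta$ and $\Delta^2\ge d/(20T)$, we obtain $\mathsf E\|\Pi w_i\|\ge0.015\sqrt{dk/T}$. Summing over the $MT$ rounds gives an average regret of at least $M\sqrt{dkT}/70$ under the prior. Some choice of coefficients attains this value. ∎

## References

Bhaskara, A., Mahabadi, S. and Vakilian, A. (2023). Tight bounds for volumetric spanners and applications. *NeurIPS*.

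Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *Journal of Functional Analysis* **22** 366–389.

Cella, L., Lounici, K., Pacreau, G. and Pontil, M. (2023). Multi-task representation learning with stochastic linear bandits. *AISTATS*.

Chernozhukov, V., Hansen, C., Liao, Y. and Zhu, Y. (2021). Inference for low-rank models. arXiv preprint.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, vol. 1.

Duong, T., Wang, Z. and Zhang, C. (2024). Beyond task diversity: Provable representation transfer for sequential multi-task linear bandits. *NeurIPS*.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geometric and Functional Analysis* **23** 532–569.

Hazan, E. and Karnin, Z. (2016). Volumetric spanners: An efficient exploration basis for learning. *Journal of Machine Learning Research* **17**.

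Hu, J., Chen, X., Jin, C., Li, L. and Wang, L. (2021). Near-optimal representation learning for linear bandits and linear RL. *ICML*.

Jedra, Y., Réveillard, W., Stojanovic, S. and Proutiere, A. (2024). Low-rank bandits via tight two-to-infinity singular subspace recovery. *ICML*.

Kong, W., Somani, R., Song, Z., Kakade, S. and Oh, S. (2020). Meta-learning for mixed linear regression. *ICML*.

Lattimore, T. and Szepesvári, C. (2020). *Bandit Algorithms*. Cambridge University Press.

Lattimore, T., Szepesvári, C. and Weisz, G. (2020). Learning with good feature representations in bandits and in RL with a generative model. *ICML*.

Lee, C.-W., Liu, Q., Abbasi-Yadkori, Y., Jin, C., Lattimore, T. and Szepesvári, C. (2023). Context-lumpable stochastic bandits. *NeurIPS*.

Lu, C. and Zhang, Z. (2026). Optimal online regret for context-lumpable bandits. arXiv:2610.18258.

Niu, X., Su, L., Xu, J. and Yang, P. (2024). Collaborative learning with shared linear representations: Statistical rates and optimal algorithms. arXiv preprint.

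Qin, Y., Menara, T., Oymak, S., Ching, S. and Pasqualetti, F. (2022). Non-stationary representation learning in sequential linear bandits. *IEEE Open Journal of Control Systems* **1**.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* **12** 389–434.

Yang, J., Hu, W., Lee, J. D. and Du, S. S. (2021). Impact of representation learning in linear bandits. *ICLR*.

Yang, J., Lei, Q., Lee, J. D. and Du, S. S. (2022). Nearly minimax algorithms for linear bandits with shared representation. arXiv preprint.

Zhang, T. (2006). From ε-entropy to KL-entropy: Analysis of minimum information complexity density estimation. *Annals of Statistics* **34** 2180–2210.
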